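\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\rad}{Rad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\SSS}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Yr}{Y_{\mathrm{reg}}}
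\newcommand{\Ys}{Y_{\mathrm{sing}}}

\title[Hyperbolic comparison by closed $\mu$-bubbles]{A direct proof of hyperbolic comparison and rigidity for the hyperspherical radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Jiang and Wang, conjectured by Gromov. If a compact, connected, oriented manifold of dimension $n\ge3$ has scalar curvature at least $-n(n-1)$, and its connected boundary has mean curvature at least $(n-1)\coth R$, then the boundary has hyperspherical radius at most $\sinh R$, with equality only for the hyperbolic ball. No spin structure is assumed. The proof is a single induction on dimension with closed $\mu$-bubbles, and it rests only on classical results. It uses neither the Jang equation, capillary hypersurfaces, nor conformal blow up, and it does not assume the Euclidean comparison theorem or the positive mass theorem.
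\end{abstract}

\maketitle

\section{Introduction}

A lower bound for the scalar curvature of a compact manifold prevents its boundary from being both large and strongly mean convex. Gromov \cite{GromovBoundary,GromovLectures} proposed to measure the size of a closed oriented Riemannian manifold $(S^{n-1},g_S)$ in this problem by the \emph{hyperspherical radius} $\rad(S,g_S)$. This is the supremum of all $r>0$ for which $S$ admits a smooth $1$-Lipschitz map of nonzero degree to the round sphere $\SSS^{n-1}(r)$. He conjectured that hyperbolic balls are the only extremal fillings when the scalar curvature bound is negative. Jiang and Wang \cite[Theorem 1.1]{JW} proved this conjecture in the following form.

\begin{theorem}\label{thm:main}
Let $n\ge3$ and $R>0$. Let $(X^n,g)$ be a compact, connected, oriented smooth Riemannian manifold whose boundary $S$ is nonempty and connected. Write $g_S$ for the metric of $S$ and $H_S$ for its outward mean curvature. If
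\begin{equation}\label{eq:hyp}
 \Sc_g\ge-n(n-1)\quad\text{in }X,\qquad H_S\ge(n-1)\coth R\quad\text{on }S,
\end{equation}
then $\rad(S,g_S)\le\sinh R$. Equality occurs exactly when $(X,g)$ is isometric to the closed hyperbolic ball $\overline{B_{\HH^n}(R)}$.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem \ref{thm:main}. Our argument constructs the isometry from the boundary map, so it also gives \cite[Corollary 1.2]{JW}.

\begin{corollary}\label{cor:map}
In the setting of Theorem \ref{thm:main}, every smooth $1$-Lipschitz map of nonzero degree from $S$ to $\partial B_{\HH^n}(R)$ is the restriction of an isometry $X\to\overline{B_{\HH^n}(R)}$.
\end{corollary}

For spin manifolds, Brendle, Tsiamis, and Wang \cite{BTW} obtained the inequality from the Dirac eigenvalue estimates of Hijazi, Montiel, and Rold\'an \cite{HMR} and B\"ar \cite{Baer}. Ammann and Lockman \cite{AL} settled the equality case. Without the spin assumption, Lu \cite{Lu} proved the inequality and Corollary \ref{cor:map} for $n\le5$, independently of \cite{JW}.

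The proofs in \cite{JW,Lu} use the Jang equation to pass to a Euclidean comparison problem on a possibly noncompact graph. That problem is treated with capillary hypersurfaces, following Wang, Wang, and Zhu \cite{WWZ} in low dimensions and Wang, Wang, Xie, and Zhu \cite{WWXZ} in general. In \cite{WWXZ}, interior and boundary singularities are sent to infinity by a conformal change, which is controlled through Green functions and Assouad dimension bounds. This develops the conformal blow up method of Bi, Hao, He, Shi, and Zhu \cite{BHHSZ}, Brendle and Wang \cite{BW}, and Bi and Zhu \cite{BiZhu}.

None of the results just mentioned is used below. Beyond textbook geometry and linear analysis, we need the classical interior regularity of $\mu$-bubbles (Theorem \ref{thm:gmt}), the Nash embedding theorem, and the Michael--Simon inequality.

\subsection*{Outline of the proof.}
We first replace the boundary map by a map $\Psi:X\to\R^n$. Theorem \ref{thm:obstruction} says, roughly, that
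\begin{equation}\label{eq:rough}
 \Sc_g+2\Delta f-|df|^2+|\Psi|^2-2\|d\Psi\|_{\tr}
\end{equation}
cannot be positive if $\Psi$ has nonzero degree and is very large near the boundary. It is proved by Schoen--Yau descent \cite{SY} with Gromov's $\mu$-bubbles \cite{GromovLectures}. The last component of $\Psi$ prescribes the mean curvature, and the other components form the new map. The singular set is removed by making the new map very large there as well, so that it is hidden behind one more piece of boundary. The metric is never changed, and the induction stays within compact manifolds.

Next, an explicit choice of $f$ and $\Psi$ in a collar shows that a map $\Phi:S\to\SSS^{n-1}$ has degree zero whenever $\Sc_g>-n(n-1)$ and $H_S+(n-1)\langle\Phi,e\rangle>\|d\Phi\|_{\tr}$ for some unit vector $e$. After a M\"obius transformation of the sphere, \eqref{eq:hyp} and $\rad(S,g_S)\ge\sinh R$ give the borderline case of these inequalities. No variation of $g$ can make them strict, so duality produces a static potential for each $e$. These potentials provide the coordinates of an isometry onto a ball in the hyperboloid.

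Several ideas here come from earlier work. Expressions like \eqref{eq:rough} arise from Dirac operators with potentials \cite{CZ,WXY}. The use of the trace norm in a descent is from \cite{WWZ}, and choosing a value outside the image of the singular set is as in \cite{WWXZ,JW}. Excluding a region by a large potential is the shielding principle of Lesourd, Unger, and Yau \cite{LUY}. Brendle and Wang \cite{BW} combined it with conformal blow up, and the function $G$ in Lemma \ref{lem:singular} is modeled on their blow up function. The M\"obius transformation records the angle between a geodesic sphere and a family of horospheres, which were used as comparison surfaces by Li \cite{Li}. Static potentials as obstructions to deforming scalar curvature go back to Fischer and Marsden \cite{FM}, and a related variation of the metric appears in \cite[Section 2]{WWXZ}.

\subsection*{Organization of the paper.}
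Section \ref{sec:prelim} recalls the classical tools. Section \ref{sec:obstruction} proves the degree obstruction, and Section \ref{sec:collar} converts it into a boundary inequality. Theorem \ref{thm:main} and Corollary \ref{cor:map} are deduced in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

The material in this section is standard. For a smooth function $f$ on a Riemannian manifold, Perelman's weighted scalar curvature and the weighted Laplacian are
$$
 \Sc_f=\Sc_g+2\Delta f-|df|^2,\qquad \Delta_fv=\Delta v-\langle df,dv\rangle.
$$
The second fundamental form of a hypersurface with unit normal $N$ is $A=\nabla N$. Its trace is $H$, and its trace-free part is $A^\circ$.

The trace norm $\|L\|_{\tr}$ of a linear map is the sum of its singular values. It equals the maximum of $\sum_i\langle Le_i,e_i'\rangle$ over orthonormal systems $(e_i)$ and $(e_i')$, and it satisfies $\|L_1L_2\|_{\tr}\le\|L_1\|_{\op}\|L_2\|_{\tr}$. Suppose that $Y$ is a hypersurface with unit normal $N$ in an $m$-manifold, and $(\Xi,h)$ is a map from that manifold to $\R^{m-1}\times\R$. Adding $\pm N$ and the last coordinate vector to maximizing systems for $d(\Xi|_Y)$ gives
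\begin{equation}\label{eq:split}
 \|d(\Xi,h)\|_{\tr}\ge\|d(\Xi|_Y)\|_{\tr}+|Nh|.
\end{equation}

Let $M^m$ be compact and oriented, and let $\Psi:M\to\R^m$ be a smooth map with no zero on $\partial M$. We write $\deg\Psi$ for the signed number of preimages of a regular value close to $0$. For $m\ge2$, this is the degree of $\Psi/|\Psi|:\partial M\to\SSS^{m-1}$.

Now let $(\widehat M,g)$ be a closed manifold of dimension $m=k+1\ge2$, and let $f,h\in C^\infty(\widehat M)$. For sets $E\subset\widehat M$ of finite perimeter, put
\begin{equation}\label{eq:energy}
 \cF(E)=\int_{\partial^*E}e^{-f}+\int_Ehe^{-f}.
\end{equation}
In the metric $e^{-2f/k}g$, this is the usual prescribed mean curvature functional. Its existence and regularity theory is classical; see \cite{Federer,Morgan} and \cite[Section 2]{ZhouZhu}.

\begin{theorem}\label{thm:gmt}
The functional $\cF$ has a minimizer $E$. The possibly empty set $Y=\overline{\partial^*E}$ is the disjoint union of a smooth embedded hypersurface $\Yr$ of finite area, with $E$ locally on one side, and a compact set $\Ys$. The set $\Ys$ is empty if $k\le6$, and has Hausdorff dimension at most $k-7$ otherwise.
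\end{theorem}

We change $E$ by a null set so that it is a union of components of $\widehat M\setminus Y$. Let $N$ be its outward unit normal along $\Yr$, and set
$$
 P=\Ric(N,N)+\Hess f(N,N)+\frac{H_Y^2}{k}-Nh,\qquad
 Q=\Sc_f+h^2-2Nh+\frac{H_Y^2}{k}.
$$
The first and second variation formulas read
\begin{gather}
 H_Y=Nf-h,\label{eq:first}\\
 \int_{\Yr}\bigl(|dv|^2-(P+|A^\circ|^2)v^2\bigr)e^{-f}\ge0
 \qquad\text{for }v\in C_c^\infty(\Yr).\label{eq:stable}
\end{gather}
In particular, $H_Y$, $P$ and $Q$ are bounded on $\Yr$. Let $\Sc^Y_f$ denote the weighted scalar curvature of the induced metric. The Gauss equation, the identity $\Delta_Yf=\Delta f-\Hess f(N,N)-H_YNf$, and \eqref{eq:first} give
\begin{equation}\label{eq:gauss}
 \Sc_f^Y=\Sc_f-2(\Ric+\Hess f)(N,N)-|A|^2+h^2=Q-2P-|A^\circ|^2.
\end{equation}

We also fix an isometric embedding of $\widehat M$ in a Euclidean space \cite{Nash}. There $\Yr$ has bounded mean curvature vector $\vec H$. For $k\ge3$, the Michael--Simon inequality \cite{MS} therefore gives
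\begin{equation}\label{eq:sobolev}
 \|v\|_{L^{2k/(k-2)}}\le C\|v\|_{H^1}\qquad\text{for }v\in C_c^\infty(\Yr).
\end{equation}

\begin{lemma}\label{lem:barrier}
Let $B\subset\widehat M$ be an open geodesic ball of radius less than the injectivity radius. There is a constant $C_B$, independent of $h$, with the following property. If $h>C_B$ on $B$, then $B\cap(E\cup Y)=\varnothing$. If $h<-C_B$ on $B$, then $B\subset E$.
\end{lemma}

\begin{proof}
Extend the outward unit normal of $\partial B$ to a smooth vector field $T$ on $\overline B$ with $|T|\le1$, and let $C_B=\max|\diver T-Tf|$. With the trace of $\chi_E$ taken from inside $B$, the Gauss--Green formula for $e^{-f}T$ on $E\cap B$ gives
$$
 \int_{\partial B}\chi_Ee^{-f}-\int_{B\cap\partial^*E}e^{-f}\le C_B\int_{E\cap B}e^{-f}.
$$
Removing $B$ from $E$ increases the weighted perimeter by at most the left side. Hence
$$
 0\le\cF(E\setminus B)-\cF(E)\le\int_{E\cap B}(C_B-h)e^{-f}.
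$$
If $h>C_B$ on $B$, then $E\cap B$ is null, and the first assertion follows. For the second, note that $\widehat M\setminus E$ minimizes the functional with $-h$ in place of $h$.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $q\in C^\infty(\Yr)$ and $\lambda>0$ satisfy $\int(|dv|^2-qv^2)e^{-f}\ge\lambda\int v^2e^{-f}$ for all $v\in C_c^\infty(\Yr)$. Then $-\Delta_fw-qw=1$ has a smooth positive solution on $\Yr$.
\end{lemma}

\begin{proof}
Exhaust $\Yr$ by smooth compact domains. On each, the first Dirichlet eigenvalue of $-\Delta_f-q$ is at least $\lambda$. The equation thus has a solution with zero boundary values, which is nonnegative and has weighted $L^2$ norm at most $\lambda^{-1}\|1\|_{L^2}<\infty$. By interior estimates, a subsequence converges to a smooth solution $w\ge0$ on $\Yr$. At a zero of $w$, the left side of the equation would be nonpositive. Hence $w>0$.
\end{proof}

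\section{A weighted degree obstruction}\label{sec:obstruction}

For smooth functions $f$ and $\eta\ge0$ on a Riemannian $m$-manifold, and a smooth map $\Psi=(\psi_1,\ldots,\psi_m)$ to $\R^m$, define
$$
 \cD(f,\Psi,\eta)=\eta^2\Sc_f+|\Psi|^2-2\eta\|d\Psi\|_{\tr}-2|\Psi||d\eta|.
$$
Where $\eta>0$, the function $\eta^{-2}\cD$ is a lower bound for \eqref{eq:rough} with $\Psi/\eta$ in place of $\Psi$. Allowing $\eta$ to vanish lets this map become infinite.

\begin{theorem}\label{thm:obstruction}
Let $(M^m,g)$, $m\ge1$, be a compact oriented Riemannian manifold, possibly disconnected and possibly with boundary. Let $f,\Psi,\eta$ be as above, with $\eta=0$ near $\partial M$. Suppose that
\begin{equation}\label{eq:obstruction}
 \cD(f,\Psi,\eta)+\frac1{m-1}\bigl(|\psi_m|-\eta|df|\bigr)_+^2>0\qquad\text{on }M,
\end{equation}
where the second term is omitted if $m=1$. Then $\deg\Psi=0$.
\end{theorem}

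The degree is defined, since \eqref{eq:obstruction} forces $\Psi\ne0$ wherever $\eta=0$. The second term in \eqref{eq:obstruction} is discarded after one step of the induction, but it gives the sharp constant in Section \ref{sec:collar}.

We prove the theorem after the following lemma, which handles the singular set. It uses the notation of Section \ref{sec:prelim}.

\begin{lemma}\label{lem:singular}
Let $U_0$ be a neighborhood of $\Ys$ in $Y$, and let $\delta,K>0$. There exist $\tilde f\in C^\infty(\Yr)$ and $\zeta\in C_c^\infty(\Yr)$, with $0\le\zeta\le1$ and $\zeta=1$ outside $U_0$, such that
\begin{alignat}{2}
 \Sc^Y_{\tilde f}&\ge Q-\delta&\qquad&\text{on }\Yr,\label{eq:sing1}\\
 \zeta^2\Sc^Y_{\tilde f}&\ge K\zeta^2+2|d\zeta|^2-\delta&&\text{on }\{\zeta<1\}.\label{eq:sing2}
\end{alignat}
\end{lemma}

\begin{proof}
All derivatives in this proof are taken on $\Yr$.

\medskip\noindent\textbf{Step 1: The weight.}
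By \eqref{eq:stable} and the boundedness of $P$, the form $\int(|dv|^2-(P-\delta/2)v^2)e^{-f}$ dominates a positive multiple of $\|v\|_{H^1}^2$. If $\Ys=\varnothing$, let $b=0$. Otherwise $k\ge7$, and we choose a bounded smooth function $b\ge0$ on $\Yr$ and an open neighborhood $U\subset U_0$ of $\Ys$ in $Y$ with
$$
 b=K+\delta+\sup|Q|\qquad\text{on }U\cap\Yr.
$$
Since $\Yr$ has finite area, we can make $\|b\|_{L^{k/2}}$ as small as we wish by concentrating $b$ near $\Ys$. By H\"older's inequality and \eqref{eq:sobolev}, we can thus arrange that Lemma \ref{lem:linear} applies to both
$$
 q_0=P+|A^\circ|^2-\frac\delta2\qquad\text{and}\qquad q_1=P-\frac\delta2+b.
$$
Let $w_0,w_1>0$ solve $-\Delta_fw_i-q_iw_i=1$. Note that $q_1$ is bounded.

Given a smooth function $G>0$ with $-\Delta_fG\ge q_1G$, set $\tilde f=f-\frac12\log(w_0G)$. Writing $\omega_0=d\log w_0$ and $\omega=d\log G$, we compute
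$$
 \Sc^Y_{\tilde f}=\Sc^Y_f-\frac{\Delta_fw_0}{w_0}-\frac{\Delta_fG}{G}
 +|\omega_0|^2+|\omega|^2-\frac14|\omega_0+\omega|^2.
$$
The last three terms add up to $\frac34|\omega_0-\frac13\omega|^2+\frac23|\omega|^2$. Hence \eqref{eq:gauss} gives
\begin{equation}\label{eq:gain}
 \Sc^Y_{\tilde f}\ge Q-\delta+b+\frac23|d\log G|^2.
\end{equation}
This implies \eqref{eq:sing1}. If $\Ys=\varnothing$, we finish by taking $G=w_1$ and $\zeta=1$. Assume from now on that $\Ys\ne\varnothing$.

\medskip\noindent\textbf{Step 2: The function $G$.}
For $p\in\Ys$, let $r=|x-p|$ be the Euclidean distance from $p$. On $\Yr$ we have
$$
 -\Delta_fr^{3-k}=(k-3)r^{1-k}\bigl(k-(k-1)|dr|^2+\langle\vec H-\nabla f,x-p\rangle\bigr)
 \ge(k-3)r^{1-k}(1-Cr).
$$
For small $r$, the right side exceeds $r^{3-k}\sup|q_1|$. It follows that
\begin{equation}\label{eq:power}
 (-\Delta_f-q_1)r^{3-k}\ge-C\qquad\text{on }\Yr,
\end{equation}
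with $C$ independent of $p$.

The compact set $\Ys$ has zero $(k-5)$-dimensional Hausdorff measure. We may therefore cover it by finitely many open Euclidean balls $B_{\rho_j}(p_j)$, with $p_j\in\Ys$, for which $\sigma=\sum_j\rho_j^{k-5}$ is arbitrarily small. The constants $C$ below do not depend on the cover. Put $r_j=|x-p_j|$ and
$$
 Z=\sum_j\rho_j^{k-5}r_j^{5-k},\qquad
 W=\sum_j\rho_j^{k-5}r_j^{3-k},\qquad
 G=w_1+\sigma^{-1/2}W.
$$
By \eqref{eq:power}, we have $(-\Delta_f-q_1)G\ge1-C\sigma^{1/2}$. So \eqref{eq:gain} holds for this $G$ when $\sigma$ is small. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:dZ}
 |dZ|^2\le k^2ZW\le k^2\sigma^{1/2}ZG.
\end{equation}
Moreover, $Z\ge1$ on the covering balls, while $Z+W\le C\sigma$ on the compact set $Y\setminus U\subset\Yr$.

\medskip\noindent\textbf{Step 3: The cutoff.}
Fix $\Lambda\ge1$ with $w_1\le\Lambda-1$ on $Y\setminus U$. By smoothing $\min\{1,(\Lambda/t)^{1/2}\}$, choose a smooth function $\beta:(0,\infty)\to(0,1]$ with
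$$
 \beta=1\text{ on }(0,\Lambda],\qquad |t\beta'(t)|\le\tfrac12\beta(t),\qquad t\beta(t)^2\le2\Lambda.
$$
Let $\vartheta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. These choices do not depend on the cover. Define
$$
 \zeta=\beta(G)\,\vartheta(Z).
$$
This function vanishes on the covering balls, so it has compact support in $\Yr$. For small $\sigma$, it equals $1$ outside $U$. Since $\vartheta'(Z)=0$ where $Z\ge1$, we obtain from \eqref{eq:dZ}
$$
 |d\zeta|\le\tfrac12\zeta|d\log G|+C\sigma^{1/4}\beta(G)G^{1/2}
 \le\tfrac12\zeta|d\log G|+C\sigma^{1/4}.
$$
Thus $2|d\zeta|^2\le\frac23\zeta^2|d\log G|^2+C\sigma^{1/2}$. Take $\sigma$ so small that the last term is at most $\delta$. On $\{\zeta<1\}\subset U$ we have $Q-\delta+b\ge K$, so \eqref{eq:sing2} follows from \eqref{eq:gain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
By compactness, \eqref{eq:obstruction} remains true with $\eta+\eps$ in place of $\eta$ for all small $\eps>0$. Put $k=m-1$ and
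$$
 (\Xi,h)=\frac{\Psi}{\eta+\eps}:M\longrightarrow\R^k\times\R.
$$
Dividing the inequality by $(\eta+\eps)^2$, we find
\begin{equation}\label{eq:finite}
 \Sc_f+|\Xi|^2+h^2-2\|d(\Xi,h)\|_{\tr}+\frac1k\bigl(|h|-|df|\bigr)_+^2>0\qquad\text{on }M,
\end{equation}
again without the last term if $m=1$. We argue by induction on $m$.

Suppose that $m=1$ and $\deg\Psi\ne0$. Then some component of $M$ is an interval at whose ends $\Psi$ has opposite signs. Parametrize it by arc length from the negative end. For small $\eps$, the function $h-f'$ starts negative and ends positive. At its first zero, $h=f'$ and $h'\ge f''$. There $2f''-(f')^2+h^2-2|h'|\le0$, contrary to \eqref{eq:finite}.

Now let $m\ge2$, and assume the theorem in dimension $k$.

\medskip\noindent\textbf{Step 1: The $\mu$-bubble.}
Regard $M$ as a domain in its double $\widehat M$. Extend $g,f,\Psi$ smoothly in any way, and extend $\eta$ by zero. This also extends $\Xi$ and $h$. Let $E$ minimize \eqref{eq:energy}, and let $Y$ be as in Theorem \ref{thm:gmt}.

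Independently of $\eps$, fix a compact collar $\cC\subset M$ of $\partial M$ disjoint from $\supp\eta$, and a constant $c>0$ with $|\Psi|\ge2c$ on $\cC$. Fix also a smooth function $\chi:M\to[0,1]$ that vanishes near $\partial M$ and equals $1$ outside $\cC$. Cover $\cC\cap\{|\psi_m|\ge c\}$ by finitely many small balls of $\widehat M$ on which $\eta=0$ and $|\psi_m|>c/2$. On these balls $h=\psi_m/\eps$. For small $\eps$, Lemma \ref{lem:barrier} therefore gives
\begin{equation}\label{eq:sides}
 \cC\cap\{\psi_m\le-c\}\subset E,\qquad
 \cC\cap\{\psi_m\ge c\}\subset\widehat M\setminus(E\cup Y).
\end{equation}
On $Y\cap\cC$ we thus have $|\psi_m|<c$, and hence $|\Xi|\ge c/\eps$.

We claim that, for small $\eps$, there is $\delta>0$ such that
\begin{equation}\label{eq:slice}
\begin{aligned}
 \chi^2Q+|\Xi|^2-2\chi\|d(\Xi|_Y)\|_{\tr}-2|\Xi||d\chi|&\ge2\delta&&\text{on }\Yr\cap M,\\
 |\Xi|&>8|d\chi|&&\text{on }Y\cap\cC.
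\end{aligned}
\end{equation}
Outside $\cC$, the first inequality follows from \eqref{eq:finite} and \eqref{eq:split}, because $|H_Y|\ge|h|-|df|$ by \eqref{eq:first}. On $Y\cap\cC$, we have $|\Xi|^2\ge c^2/\eps^2$, and each of the other three terms is at least $-C/\eps$, with $C$ independent of $\eps$. This proves the claim. We now fix $\eps$.

\medskip\noindent\textbf{Step 2: The degree.}
The set $\Xi(\Ys)\subset\R^k$ has measure zero. By Sard's theorem, there are arbitrarily small $y\notin\Xi(\Ys)$ that are regular values of $\Xi$ on each of $M$, $\partial M$ and $\Yr$. Replace $\Xi$ by $\Xi-y$. For small $y$, we still have $\deg(\Xi,h)=\deg\Psi$, and \eqref{eq:slice} still holds with a smaller $\delta$.

The set $\Xi^{-1}(0)\cap M$ consists of finitely many circles and arcs with ends on $\partial M$. It misses $\Ys$ and crosses $\Yr$ transversally. Give it the preimage orientation. Up to a sign depending only on conventions, $\deg(\Xi,h)$ is the number of arcs running from $\{h<0\}$ to $\{h>0\}$ minus the number running the other way.

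At an end of an arc, $|(\psi_1,\ldots,\psi_k)|=\eps|y|<c$, so $|\psi_m|\ge c$. By \eqref{eq:sides}, this point lies off $Y$, and it belongs to $E$ exactly when $h<0$ there. The count above therefore equals the number of times the curves leave $E$ minus the number of times they enter it. Orient $\Yr$ by $N$. The sign of $\det d(\Xi|_Y)$ at a crossing distinguishes exits from entries, so
\begin{equation}\label{eq:degree}
 \deg\Psi=\pm\sum_{x\in\Yr\cap M,\ \Xi(x)=0}\operatorname{sign}\det d(\Xi|_Y)_x.
\end{equation}

\medskip\noindent\textbf{Step 3: The descent.}
Since $\Xi\ne0$ on $\Ys$, after decreasing $\delta$ we can find a neighborhood $U_0$ of $\Ys$ in $Y$ on which $|\Xi|^2>8\delta$. Choose $K>0$ with $\|d(\Xi|_Y)\|_{\tr}^2\le K\delta$ on $\Yr$, and take $\tilde f$ and $\zeta$ from Lemma \ref{lem:singular}. We show that
$$
 \widetilde\cD:=\cD(\tilde f,\Xi|_Y,\chi\zeta)>0\qquad\text{on }\Yr\cap M.
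$$
Where $\zeta=1$, we have $d\zeta=0$, so $\widetilde\cD\ge\delta$ by \eqref{eq:sing1} and \eqref{eq:slice}. Where $\zeta<1$, inequality \eqref{eq:sing2} and the second line of \eqref{eq:slice} give
\begin{align*}
 \widetilde\cD
 &\ge|\Xi|^2-\delta+\bigl(K\chi^2\zeta^2-2\chi\zeta\|d(\Xi|_Y)\|_{\tr}\bigr)
 +\bigl(2\chi^2|d\zeta|^2-2\chi|\Xi||d\zeta|\bigr)-2|\Xi||d\chi|\\
 &\ge|\Xi|^2-\delta-\delta-\tfrac12|\Xi|^2-\tfrac14|\Xi|^2>0.
\end{align*}
In particular, every zero of $\Xi$ on $\Yr\cap M$ lies in $\{\chi\zeta>0\}$. Choose a smooth compact domain $M'\subset\Yr\cap M^\circ$, possibly disconnected, whose interior contains $\supp(\chi\zeta)$. The induction hypothesis on $M'$ shows that the sum in \eqref{eq:degree} vanishes.
\end{proof}

\section{A collar construction}\label{sec:collar}

We now pass from Theorem \ref{thm:obstruction} to a statement about boundary maps. We let $|df|$ and $|\Psi|$ grow at the same rate near the boundary. Their leading contributions to $\cD$ then cancel, and the next term is the boundary inequality.

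\begin{lemma}\label{lem:strict}
Let $(X^n,g)$, $n\ge2$, be compact and oriented with nonempty boundary $S$. Let $\Phi:S\to\SSS^{n-1}$ be smooth, and let $e\in\SSS^{n-1}$. If
$$
 \Sc_g>-n(n-1)\quad\text{on }X,\qquad
 H_S+(n-1)\langle\Phi,e\rangle>\|d\Phi\|_{\tr}\quad\text{on }S,
$$
then $\deg\Phi=0$.
\end{lemma}

\begin{proof}
Put $k=n-1$, and rotate the sphere so that $e$ is the last coordinate vector. On a normal collar of width $2\ell$, let $t=2\ell-\dist(\cdot,S)\in[0,2\ell]$, and extend $\Phi$ to be independent of $t$. Since $\Delta t=H_S$ on $S$, we can fix $\ell$ so small that
$$
 \Theta:=\Delta t+k\langle\Phi,e\rangle-\|d\Phi\|_{\tr}>0
$$
on the closed collar. Fix $\sigma\in(0,1)$ such that $\sigma<\Theta$ and $\sigma(2|\Delta t|+3)<\Sc_g+nk$ there.

Choose smooth nondecreasing functions $\alpha(t)$ and $b(t)$, vanishing near $t=0$, with
$$
 \alpha=1\text{ on }[\ell,2\ell],\qquad b\le\sigma,\qquad b'\ge k\text{ wherever }0<\alpha<1.
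$$
This is possible if $\alpha$ rises from $0$ to $1$ on a short enough interval. Let $\eta(t)\in[0,1]$ be smooth, equal to $1$ on $[0,\ell]$ and to $0$ near $2\ell$. For a large constant $\Lambda$, set
$$
 a=\Lambda\alpha,\qquad f=\int_0^t(a+b),\qquad \Psi=ke+a\Phi.
$$
Off the collar, let $f=0$, $\Psi=ke$ and $\eta=1$. There the left side of \eqref{eq:obstruction} is $\Sc_g+k^2+k>0$. On the collar,
\begin{gather*}
 \Sc_f=\Sc_g+2(a'+b')+2(a+b)\Delta t-(a+b)^2,\\
 |\Psi|^2=k^2+2ka\langle\Phi,e\rangle+a^2,\qquad
 \|d\Psi\|_{\tr}\le a'+a\|d\Phi\|_{\tr}.
\end{gather*}

For $0\le t\le\ell$, these formulas and the choice of $\sigma$ give
$$
 \cD\ge\Sc_g+k^2+2b\Delta t-b^2+2b'+2a(\Theta-b)
 >-k+2\sigma+2b'+2a(\Theta-\sigma).
$$
Where $\alpha=0$, the second term of \eqref{eq:obstruction} is $(k-b)^2/k\ge k-2\sigma$, so \eqref{eq:obstruction} holds. Where $0<\alpha<1$, we have $\cD>0$ because $b'\ge k$. Where $\alpha=1$, we have $\cD>0$ for large $\Lambda$.

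For $\ell\le t\le2\ell$, we have $a=\Lambda$ and
$$
 \cD\ge(1-\eta^2)\Lambda^2
 +2\Lambda\Bigl[\eta^2(\Delta t-b)+k\langle\Phi,e\rangle-\eta\|d\Phi\|_{\tr}-|\eta'|\Bigr]-C,
$$
with $C$ independent of $\Lambda$. The bracket is continuous, is independent of $\Lambda$, and equals $\Theta-b>0$ where $\eta=1$. It therefore has a positive lower bound on a neighborhood of $\{\eta=1\}$, and $1-\eta^2$ has a positive lower bound outside that neighborhood. So $\cD>0$ here too for large $\Lambda$.

Theorem \ref{thm:obstruction} now gives $\deg\Psi=0$. For $\Lambda>k$, the map $\Psi|_S=ke+\Lambda\Phi$ is homotopic to $\Phi$ in $\R^n\setminus\{0\}$. Hence $\deg\Phi=0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $(X,g)$ satisfy the hypotheses of Theorem \ref{thm:main}. Let $\nu$ be the outward unit normal of $S$, let $A_S$ be its second fundamental form, and write $c=\cosh R$ and $s=\sinh R$. We assume that
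\begin{equation}\label{eq:threshold}
 \rad(S,g_S)\ge s,
\end{equation}
and show that $X$ is the hyperbolic ball. By \eqref{eq:threshold}, there are smooth maps $F_j:S\to\SSS^{n-1}$ of nonzero degree with $\Lip F_j\le1/s+1/j$. After passing to a subsequence, they converge uniformly to a continuous map $F$. Each $F_j$ is surjective, and hence so is $F$.

\begin{lemma}\label{lem:static}
We have $\Sc_g=-n(n-1)$. Moreover, for each $e\in\SSS^{n-1}$ there is $V_e\in C^\infty(X)$ with
\begin{gather}
 \Hess V_e=V_e(\Ric+ng)\quad\text{on }X,\label{eq:static}\\
 V_e=c-s\langle F,e\rangle,\qquad \partial_\nu V_e=s-c\langle F,e\rangle\quad\text{on }S.\label{eq:cauchy}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{Step 1: A M\"obius transformation.}
The Lorentz boost with parameter $R$ along $e$ induces the conformal diffeomorphism
$$
 M_e(z)=\frac{z-\langle z,e\rangle e+(c\langle z,e\rangle-s)e}{c-s\langle z,e\rangle}
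$$
of $\SSS^{n-1}$. Its dilation factor at $z$ is
\begin{equation}\label{eq:dilation}
 \frac1{c-s\langle z,e\rangle}=c+s\langle M_e(z),e\rangle.
\end{equation}
Put $\Phi_j=M_e\circ F_j$ and $\varphi=\langle M_e\circ F,e\rangle$. Then $\deg\Phi_j\ne0$ and, uniformly as $j\to\infty$,
\begin{equation}\label{eq:Phij}
 \langle\Phi_j,e\rangle\to\varphi,\qquad \|d\Phi_j\|_{\op}\le\coth R+\varphi+o(1).
\end{equation}

\medskip\noindent\textbf{Step 2: Varying the metric.}
For a smooth symmetric $2$-tensor $\gamma$ on $X$, let $\Sc'(\gamma)$ and $H'(\gamma)$ be the derivatives at $t=0$ of the scalar curvature and the boundary mean curvature of $g_t=g+t\gamma$. For $\lambda\in\R$, define continuous functions on $X$ and $S$, respectively, by
\begin{align*}
 L_1(\gamma,\lambda)&=\Sc'(\gamma)+\lambda\bigl(\Sc_g+n(n-1)\bigr),\\
 L_2(\gamma,\lambda)&=H'(\gamma)+\tfrac12(\coth R+\varphi)\tr_S\gamma+\lambda\bigl(H_S-(n-1)\coth R\bigr).
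\end{align*}
We claim that $L_1$ and $L_2$ cannot both be everywhere positive. The identity map from $(TS,g_t)$ to $(TS,g)$ has trace norm $n-1-\frac t2\tr_S\gamma+O(t^2)$. For small $t>0$ we have $t\lambda\le1$, so \eqref{eq:hyp} and \eqref{eq:Phij} give
\begin{align*}
 \Sc_{g_t}+n(n-1)&\ge tL_1-Ct^2,\\
 H_S^{g_t}+(n-1)\langle\Phi_j,e\rangle-\|d\Phi_j\|_{\tr,g_t}&\ge tL_2-Ct^2-o(1),
\end{align*}
with $C$ independent of $j$. If $L_1$ and $L_2$ were positive, we could fix a small $t$ and then a large $j$ to contradict Lemma \ref{lem:strict}.

The pairs $(L_1,L_2)$ thus form a linear subspace of $C(X)\oplus C(S)$ that misses the open cone of positive pairs. By the Hahn--Banach and Riesz theorems, there are finite nonnegative measures $\mu_1$ on $X$ and $\mu_2$ on $S$, not both zero, with
\begin{equation}\label{eq:dual}
 \int_XL_1(\gamma,\lambda)\,d\mu_1+\int_SL_2(\gamma,\lambda)\,d\mu_2=0\qquad\text{for all }\gamma,\lambda.
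\end{equation}

\medskip\noindent\textbf{Step 3: Identifying the measures.}
We use the standard variation formulas (see, for example, \cite{MiaoTam})
\begin{align*}
 \Sc'(\gamma)&=-\Delta\tr\gamma+\diver\diver\gamma-\langle\Ric,\gamma\rangle,\\
 2H'(\gamma)&=\partial_\nu\tr\gamma-(\diver\gamma)(\nu)-\diver_S\bigl(\gamma(\nu,\cdot)|_{TS}\bigr)-\langle A_S,\gamma|_{TS}\rangle.
\end{align*}
For $V\in C^\infty(X)$, integration by parts gives
\begin{equation}\label{eq:green}
\begin{split}
 \int_XV\Sc'(\gamma)+2\int_SVH'(\gamma)
 ={}&\int_X\langle\Hess V-(\Delta V)g-V\Ric,\gamma\rangle\\
 &+\int_S\langle(\partial_\nu V)g_S-VA_S,\gamma|_{TS}\rangle.
\end{split}
\end{equation}

Take $\lambda=0$ in \eqref{eq:dual}. Tensors supported in $X^\circ$ show that the distribution $V=\mu_1|_{X^\circ}$ solves $\Hess V-(\Delta V)g-V\Ric=0$. The trace of this equation is $(n-1)\Delta V+\Sc_gV=0$. Hence $V$ is a smooth nonnegative function on $X^\circ$, and
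\begin{equation}\label{eq:static0}
 \Hess V=V\Bigl(\Ric-\frac{\Sc_g}{n-1}\,g\Bigr).
\end{equation}
Along the geodesics normal to $S$, this is a linear ordinary differential equation whose coefficient is smooth up to $S$. Solving it from an interior parallel hypersurface shows that $V$ extends smoothly to $X$.

Let $\mu_0$ be the restriction of $\mu_1$ to $S$, and let $dS$ be the area measure. By \eqref{eq:green}, identity \eqref{eq:dual} with $\lambda=0$ becomes
\begin{align*}
 0={}&\int_S\Sc'(\gamma)\,d\mu_0+\int_SH'(\gamma)\,(d\mu_2-2V\,dS)\\
 &+\frac12\int_S(\coth R+\varphi)\tr_S\gamma\,d\mu_2
 +\int_S\langle(\partial_\nu V)g_S-VA_S,\gamma|_{TS}\rangle\,dS.
\end{align*}
Let $\rho=\dist(\cdot,S)$, and let $u$ be any smooth function. If $\gamma=\rho^2ug$ near $S$, only the first term remains, and $\Sc'(\gamma)=-2(n-1)u$ on $S$. Thus $\mu_0=0$. If $\gamma=\rho ug$ near $S$, only the second term remains, and $2H'(\gamma)=-(n-1)u$. Thus $d\mu_2=2V\,dS$, and in particular $V\not\equiv0$. Arbitrary $\gamma$ now gives
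\begin{equation}\label{eq:robin}
 VA_S=\bigl(\partial_\nu V+(\coth R+\varphi)V\bigr)g_S\qquad\text{on }S.
\end{equation}

\medskip\noindent\textbf{Step 4: The boundary values.}
The strong maximum principle gives $V>0$ on $X^\circ$. At a zero of $V$ on $S$, equation \eqref{eq:robin} would give $\partial_\nu V=0$, contrary to the Hopf lemma. So $V>0$ on $X$. Taking $\gamma=0$ and $\lambda=1$ in \eqref{eq:dual}, we conclude that both inequalities in \eqref{eq:hyp} are equalities. Then \eqref{eq:static0} becomes \eqref{eq:static}, while \eqref{eq:robin} and its trace give
$$
 \partial_\nu V=-\varphi V,\qquad A_S=(\coth R)g_S.
$$
By the Codazzi equation, $\Ric(\xi,\nu)=0$ for every $\xi$ tangent to $S$. Therefore
$$
 0=\Hess V(\xi,\nu)=\xi\bigl(\partial_\nu V-(\coth R)V\bigr).
$$
Since $S$ is connected, $cV-s\,\partial_\nu V=(c+s\varphi)V$ is a positive constant on $S$. Rescale $V$ so that this constant is $1$. By \eqref{eq:dilation}, the resulting function $V_e$ satisfies \eqref{eq:cauchy}.
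\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We continue to assume \eqref{eq:threshold}. Let $e_1,\ldots,e_n$ be the standard basis of $\R^n$, and set
$$
 x_0=\tfrac12(V_{-e_1}+V_{e_1}),\qquad x_i=\tfrac12(V_{-e_i}-V_{e_i})\quad(1\le i\le n).
$$
These functions solve $\Hess V=VT$, where $T=\Ric+ng$. By \eqref{eq:cauchy}, the map $x=(x_0,\ldots,x_n)$ satisfies
\begin{equation}\label{eq:x}
 x=(c,sF),\qquad \partial_\nu x=(s,cF)\qquad\text{on }S.
\end{equation}
Since $F$ is surjective, $x_0,\ldots,x_n$ are linearly independent. Let $\mathcal V$ be their span. For $V\in\mathcal V$, the pair $(V,\nabla V)$ solves a homogeneous linear differential equation along every curve. So, for each $p\in X$, the map
$$
 J_p:\mathcal V\longrightarrow\R\oplus T_pX,\qquad V\longmapsto\bigl(V(p),\nabla V(p)\bigr),
$$
is injective, and hence bijective.

We first show that $T=g$. Given orthonormal $\xi_1,\xi_2\in T_pX$, choose $V$ with $J_pV=(0,\xi_1)$. Differentiating $\Hess V=VT$ at $p$ and commuting derivatives gives $\operatorname{Rm}(\xi_1,\xi_2)\xi_1=T\xi_2$, where $\operatorname{Rm}$ is the curvature tensor. The left side is orthogonal to $\xi_1$, so $T(\xi_1,\xi_2)=0$. Thus $T$ is a multiple of $g$ at each point. Since $\tr T=\Sc_g+n^2=n$, we get $T=g$.

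It follows that $\langle\!\langle V,V'\rangle\!\rangle=-VV'+g(\nabla V,\nabla V')$ is constant on $X$ for all $V,V'\in\mathcal V$. We evaluate this form on $S$ by means of \eqref{eq:x}. There $\nabla x_0=s\nu$, which gives $\langle\!\langle x_0,x_0\rangle\!\rangle=-1$ and $\langle\!\langle x_0,x_i\rangle\!\rangle=0$ for $i\ge1$. For a unit vector $z\in\R^n$, let $V=\sum_{i\ge1}z_ix_i$. At a point where $F=z$, the function $V|_S$ attains its maximum $s$, and $\nabla V=c\nu$. Hence $\langle\!\langle V,V\rangle\!\rangle=1$.

Therefore $J_px_0,\ldots,J_px_n$ is an orthonormal basis of the Lorentz space $\R\oplus T_pX$ for every $p$, with $J_px_0$ timelike. Expanding the Lorentz form in this basis yields
$$
 -x_0^2+\sum_{i=1}^nx_i^2=-1,\qquad -dx_0^2+\sum_{i=1}^ndx_i^2=g.
$$
As $X$ is connected and $x_0=c>0$ on $S$, the map $x$ is a local isometry into the hyperboloid model of $\HH^n$. In this model, $\overline{B_{\HH^n}(R)}=\{x_0\le c\}$. Since $\Delta x_0=nx_0>0$, the maximum principle gives $x_0<c$ on $X^\circ$. Thus $x:X\to\overline{B_{\HH^n}(R)}$ sends interior to interior and boundary to boundary, and is a local diffeomorphism of compact manifolds with boundary. It is therefore a covering map. The ball is simply connected, so $x$ is an isometry.

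We have shown that \eqref{eq:threshold} forces $(X,g)$ to be the hyperbolic ball of radius $R$. The boundary $\SSS^{n-1}(s)$ of this ball has hyperspherical radius exactly $s$: the identity gives the lower bound, and a $1$-Lipschitz surjection cannot increase the diameter. This proves the inequality and both directions of the equality statement.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:map}]
In the hyperboloid model, write the given map as $(c,sF)$ with $F:S\to\SSS^{n-1}$. Then \eqref{eq:threshold} holds, and we may take $F_j=F$ for all $j$. By \eqref{eq:x}, the isometry $x$ extends the given map.
\end{proof}

\end{document}
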